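\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\begin{document}

\def\N{{\mathbb N}} \def\FF{{\mathcal F}}

\title{\bf{Tripods, amalgamation, and preGarside groups of FC type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Godelle and Paris proved that a preGarside monoid of FC type embeds in its enveloping group, that this group is torsion free, and that its standard parabolic subgroups embed and intersect as expected. We give a short proof of their theorem. It rests on one observation: a triangle, each side of which is positive, negative, or contained in a standard parabolic subgroup, collapses to a tripod. In a Garside group this holds because three intervals that meet pairwise have a common point, and it passes to amalgamated products by an induction on the perimeter. No rewriting system, greedy normal form or distinguished coset representative is needed. The same observation solves the word problem and the membership problems considered by Godelle and Paris.
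\end{abstract}

\noindent
{\bf AMS Subject Classification.} Primary: 20F36.


\section{Introduction}

An \emph{Artin-Tits group} is given by a set of generators and, for some pairs $s,t$ of them, one relation $sts\cdots = tst\cdots$ whose two sides have the same length, at least $2$. It is of \emph{spherical type} if adding the relations $s^2=1$ makes it finite. Iterated amalgamation of groups of spherical type along standard parabolic subgroups produces the Artin-Tits groups of \emph{FC type}. Charney and Davis \cite{ChaDav} introduced these groups and proved the $K(\pi,1)$ conjecture for them, and Altobelli \cite{Alt} solved their word problem.

\bigskip\noindent
The Garside monoids of Dehornoy and Paris \cite{DePa, Deh2} axiomatize the spherical case. Godelle and Paris \cite{GoPa} studied the wider family of preGarside monoids, and they called such a monoid of \emph{FC type} if it is built from Garside monoids by amalgamations along standard parabolic submonoids. The definitions are recalled below, and we omit the word ``standard'' from now on. Our purpose is to give a simpler proof of their main result \cite[Theorem 4.10]{GoPa}, which is the following. Finite generation is not assumed.

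\bigskip\noindent
{\bf Theorem 4.1.}
{\it Let $M$ be a preGarside monoid of FC type with enveloping group $G(M)$, let $K,L$ be parabolic submonoids of $M$, and let $G_K, G_L$ be the subgroups of $G(M)$ that they generate.
\begin{itemize}
\item[(P1)]
The canonical morphism $\iota: M \to G(M)$ is an embedding.
\item[(P2)]
The canonical morphism $G(K) \to G_K$ is an isomorphism, and $G_K \cap M = K$.
\item[(P3)]
The submonoid $K \cap L$ is parabolic, and $G_K \cap G_L = G_{K \cap L}$.
\item[(P4)]
The group $G(M)$ has no torsion.
\end{itemize}}

\bigskip\noindent
The proof in \cite{GoPa} has three main stages. Normal forms in amalgamated products of monoids are obtained from a confluent rewriting system. Altobelli's minimal coset representatives are then extended to Garside groups, by means of a new partial order and of greedy normal forms. Finally, compatible coset representatives for all parabolic subgroups are constructed in an induction that proves the theorem at the same time. We know of no other proof of the whole statement. The closest later work is Dehornoy's multifraction reduction \cite{Deh4}, a rewriting system whose convergence gives (P1) for the Noetherian gcd-monoids that satisfy the $3$-Ore condition. To deduce Theorem 4.1 from that result one must also check the $3$-Ore condition for amalgams, and treat (P2), (P3) and (P4).

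\bigskip\noindent
We keep from \cite{Alt, GoPa} the induction on the number of amalgamations, but we carry a different statement through it, and this makes all the above constructions unnecessary. Let each of $X,Y,Z$ be $M$, $M^{-1}$, or a parabolic subgroup. The \emph{tripod property} says that every relation $xyz=1$ with $x \in X$, $y \in Y$, $z \in Z$ has the form
\[
(u^{-1}v)\,(v^{-1}w)\,(w^{-1}u)=1\,,
\]
where both factors of $x$ lie in $X$, both factors of $y$ lie in $Y$, and both factors of $z$ lie in $Z$. The only results quoted in our proof of Theorem 4.1 are Ore's theorem and the basic properties of amalgamated products of groups.

\bigskip\noindent
When $X,Y,Z$ are subgroups, the tripod property says that three cosets that meet pairwise have a common point. This condition is classical. It is the flag condition for coset complexes, which plays a role in the study of Artin-Tits groups in \cite{ChaDav, GoPa2}, and amalgams of coset geometries are studied in \cite{PiTr}. The Helly property of intervals in a lattice is also classical, and Huang and Osajda \cite{HuOs} used it in their work on Garside groups and Artin-Tits groups of FC type. What we add is to treat the monoids $M$ and $M^{-1}$ on the same footing as the parabolic subgroups, and to notice that the resulting condition is stable under amalgamation and carries (P1), (P2) and (P3) with it.

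\bigskip\noindent
Section 2 contains the definitions and the case of Garside monoids (Proposition 2.2). Section 3 deals with submonoids of an arbitrary amalgamated product of groups (Propositions 3.4 and 3.5). In Section 4 we combine these to prove Theorem 4.1. A last subsection, which is not needed for that proof, shows that the algorithmic result \cite[Corollary 4.16]{GoPa} does not require coset representatives either.

\bigskip\noindent
{\bf Corollary 4.3.}
{\it Let $M$ be a finitely generated preGarside monoid of FC type. Then the word problem, membership in $M$, and membership in any parabolic subgroup are decidable in $G(M)$.}


\section{Parabolic submonoids, tripods, and Garside monoids}

\subsection{Definitions}

Let $M$ be a monoid. If $c=ab$, then $a$ is a \emph{left divisor} of $c$ and $c$ is a \emph{right multiple} of $a$. Right divisors and left multiples are defined symmetrically. The monoid $M$ is \emph{atomic} if some map $\nu: M \to \N$ is positive outside $\{1\}$ and satisfies $\nu(ab) \ge \nu(a)+\nu(b)$ for all $a,b$. In that case $1$ is the only invertible element of $M$.

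\bigskip\noindent
{\bf Definition.}
A \emph{preGarside monoid} is a cancellative atomic monoid in which two elements that have a common right (resp. left) multiple have a least one. It is a \emph{Garside monoid} if it contains an element $\Delta$ whose left divisors coincide with its right divisors and generate the monoid.

\bigskip\noindent
{\bf Definition.}
A submonoid $K$ of a monoid $M$ is \emph{special} if $ab \in K$ implies $a,b \in K$. It is \emph{parabolic} if, in addition, for all $a,b \in K$ and every common right (resp. left) multiple $c$ of $a$ and $b$, some common right (resp. left) multiple $d$ of $a$ and $b$ lies in $K$ and is a left (resp. right) divisor of $c$.

\bigskip\noindent
{\bf Remark.}
In a preGarside monoid the second condition says exactly that $K$ is closed under least common multiples, when they exist. So this is the notion of \cite{GoPa}, worded in a way that makes sense in every monoid.

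\bigskip\noindent
{\bf Lemma 2.1.}
{\it Let $K$ be a parabolic submonoid and $L$ a special submonoid of $M$. Then $K \cap L$ is parabolic in $L$. If $L$ is parabolic, then $K \cap L$ is parabolic in $M$.}

\bigskip\noindent
{\bf Proof.}
Clearly $K \cap L$ is special. Let $a,b \in K \cap L$, and let $c$ and $d \in K$ be as in the definition. If $c \in L$, then $d$ and all the quotients involved lie in $L$, because $L$ is special. This proves the first assertion. If $L$ is parabolic, then $a$ and $b$ have a common multiple $d' \in L$ that divides $d$ on the appropriate side, and $d' \in K$ because $K$ is special. This proves the second one.
\qed

\bigskip\noindent
{\bf Definition.}
Let $X,Y,Z$ be submonoids of a group. A \emph{triangle} of type $(X,Y,Z)$ is a triple $(x,y,z) \in X \times Y \times Z$ such that $xyz=1$. A \emph{tripod} for it is a triple $(u,v,w)$ such that
\begin{gather*}
x=u^{-1}v\,, \quad y=v^{-1}w\,, \quad z=w^{-1}u\,,\\
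u \in Z \cap X^{-1}\,, \quad v \in X \cap Y^{-1}\,, \quad w \in Y \cap Z^{-1}\,.
\end{gather*}
These notions are invariant under cyclic permutations. A family $\FF$ of submonoids has the \emph{tripod property} if, for all $X,Y,Z \in \FF$, every triangle of type $(X,Y,Z)$ has a tripod.

\bigskip\noindent
Let $\iota: M \to G(M)$ be the canonical morphism from a monoid to its enveloping group. For a parabolic submonoid $K$, the subgroup generated by $\iota(K)$ is denoted by $G_K$ and is called a \emph{parabolic subgroup}. Let $\FF(M)$ consist of $\iota(M)$, $\iota(M)^{-1}$ and all the parabolic subgroups. To Properties (P1)--(P4) of the introduction, understood for all $K$ and $L$, we add the following one.
\begin{itemize}
\item[(T)]
The family $\FF(M)$ has the tripod property.
\end{itemize}

\subsection{Garside monoids}

We use Ore's theorem in the following form (see \cite[Section 1.10]{ClPr}): if any two elements of a cancellative monoid $M$ have a common right multiple and a common left multiple, then $M$ embeds in $G(M)$, and $G(M)=MM^{-1}=M^{-1}M$. Properties (P1)--(P4) are known for Garside monoids \cite{DePa, God, Deh1}, but we include the proofs, which are short. The argument for (P4) goes back to Dehornoy \cite{Deh3}.

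\bigskip\noindent
{\bf Proposition 2.2.}
{\it Every Garside monoid $M$ satisfies (P1)--(P4) and (T).}

\bigskip\noindent
{\bf Proof.}
If $s$ divides $\Delta$, we can write $\Delta=ss'=s's''$, and then $s\Delta=\Delta s''$. Hence $M\Delta \subset \Delta M$, so $\Delta^k \in aM$ implies $\Delta^{k+1} \in a\Delta M \subset asM$. It follows that every element is a left divisor, and by symmetry a right divisor, of a power of $\Delta$. Thus Ore's theorem applies to $M$, and therefore to every parabolic submonoid $K$. This gives (P1). It also shows that $G(K) \to G_K$ is an isomorphism, since an element $a^{-1}b$ of the kernel, with $a,b \in K$, satisfies $a=b$.

\bigskip\noindent
For $g,h \in G(M)$ write $g \le h$ if $g^{-1}h \in M$, and set $[g,h]=\{m \mid g \le m \le h\}$. The relation $\le$ is a partial order, invariant under left translations. Any two elements $g,h$ have a least upper bound $g \vee h$. Indeed, if $g^{-1}h=a^{-1}b$ with $a,b \in M$, then a translation takes $g,h$ to $a,b$, whose upper bounds are their common right multiples in $M$. If $g$ has finite order, then left multiplication by $g$ fixes the least upper bound of the powers of $g$, hence $g=1$. This is (P4).

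\bigskip\noindent
Let $g \in G_K$, and write $g=ab^{-1}=c^{-1}d$ with $a,b,c,d \in K$. Then $1 \le 1 \vee g \le a$, so $1 \vee g \in K$, because $K$ is special. If $g \in M$, this says that $g \in K$, which completes (P2). If $g \in G_K \cap G_L$, it shows that $1 \vee g$ and $1 \vee g^{-1}$ lie in $K \cap L$, so that $g=(1 \vee g)(1 \vee g^{-1})^{-1} \in G_{K \cap L}$. With Lemma 2.1 this gives (P3). We also have
\[
1,\,g \ \in\ [c^{-1},a] \ \subset\ G_K\,, \tag{$*$}
\]
since for $m \in [c^{-1},a]$ the element $cm$ is a left divisor of $ca \in K$.

\bigskip\noindent
We turn to (T). Let $X \in \FF(M)$, and let $p,q \in G(M)$ satisfy $p^{-1}q \in X$. There is an interval that contains $p$ and $q$, and all of whose elements $m$ satisfy $p^{-1}m \in X$ and $m^{-1}q \in X$. Namely, take $[p,q]$ if $X=M$, take $[q,p]$ if $X=M^{-1}$, and take the translate by $p$ of the interval $(*)$ for $g=p^{-1}q$ if $X=G_K$. Given a triangle $(x,y,z)$ of type $(X,Y,Z)$, choose such intervals for the pairs $(1,x)$, $(x,xy)$, $(xy,1)$ and the monoids $X$, $Y$, $Z$, respectively. The three intervals meet pairwise, so each lower endpoint is below each upper endpoint. Hence the least upper bound $m$ of the lower endpoints lies in all three intervals, and $(m^{-1},\, m^{-1}x,\, m^{-1}xy)$ is a tripod.
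\qed


\section{Amalgamation of submonoids}

\subsection{Glued submonoids}

Let $G=G_1 *_H G_2$ be an amalgamated product of groups. A product $g_1 \cdots g_n$, with $n \ge 1$, is \emph{reduced} if its factors lie alternately in $G_1 \setminus H$ and in $G_2 \setminus H$, starting in either. The following facts are standard (see \cite[Section I.1]{Ser} or \cite[Section IV.2]{LySc}).

\bigskip\noindent
{\bf Proposition 3.1.}
{\it \begin{itemize}
\item[(1)]
The groups $G_1$ and $G_2$ embed in $G$, and $G_1 \cap G_2=H$. The values of the reduced products are exactly the elements of $G \setminus H$.
\item[(2)]
If two reduced products $g_1 \cdots g_n$ and $g_1' \cdots g_m'$ are equal in $G$, then $n=m$ and $g_1H=g_1'H$.
\item[(3)]
Every element of finite order of $G$ is conjugate to an element of $G_1 \cup G_2$.
\qed
\end{itemize}}

\bigskip\noindent
We set $|g|=n$ if $g$ is a reduced product of $n$ factors, and $|g|=0$ if $g \in H$. Throughout the section we assume given, for $i=1,2$, a family $\FF_i$ of submonoids of $G_i$ that has $H$ as a member, is closed under $X \mapsto X^{-1}$, and has the tripod property.

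\bigskip\noindent
{\bf Definition.}
A submonoid $X$ of $G$ is \emph{glued} from $X_1 \in \FF_1$ and $X_2 \in \FF_2$ if it is generated by $X_1 \cup X_2$ and $X_1 \cap H=X_2 \cap H$. We denote this intersection by $X_0$. Note that $X^{-1}$ is then glued from $X_1^{-1}$ and $X_2^{-1}$.

\bigskip\noindent
By an amalgamated product of monoids we mean a pushout in the category of monoids. So, if $X$ is glued, there is a canonical surjection from $\hat X = X_1 *_{X_0} X_2$ onto $X$.

\bigskip\noindent
{\bf Lemma 3.2.}
{\it Let $X$ be glued. Every element of $\hat X$, and therefore every element of $X$, can be written either as an element of $X_0$ or as a reduced product with factors in $X_1 \cup X_2$. Moreover, $X \cap G_i=X_i$ for $i=1,2$.}

\bigskip\noindent
{\bf Proof.}
Take a shortest expression of the element as a product of elements of $X_1 \cup X_2$. No two consecutive factors lie in the same $X_i$. In particular, if there are at least two factors, none of them lies in $X_0$. This proves the first assertion. The second follows, because $|x| \le 1$ for $x \in G_i$, and $G_1 \cap G_2 = H$.
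\qed

\bigskip\noindent
The next lemma takes the place of the coset representatives of \cite{Alt, GoPa}.

\bigskip\noindent
{\bf Lemma 3.3.}
{\it Let $X,Y$ be glued, let $i \in \{1,2\}$, and let $x \in X_i$ and $y \in Y_i$ satisfy $xH=yH$. Then $x=ta$ and $y=tb$ for some $t \in X_i \cap Y_i$, $a \in X_0$ and $b \in Y_0$.}

\bigskip\noindent
{\bf Proof.}
The triangle $(x^{-1},y,y^{-1}x)$ of type $(X_i^{-1},Y_i,H)$ has a tripod $(u,v,w)$. Take $t=v^{-1}$, $a=u$ and $b=w$.
\qed

\subsection{Embeddings, tripods and intersections}

{\bf Proposition 3.4.}
{\it If $X$ is glued, then $X_1 *_{X_0} X_2 \to X$ is an isomorphism.}

\bigskip\noindent
{\bf Proof.}
Take two elements of $\hat X$ with the same image, and write them as in Lemma 3.2. If this image lies in $H$, then both come from $X_0$, and they are equal. Otherwise they are reduced products $x_1 \cdots x_n$ and $y_1 \cdots y_n$ with $x_1H=y_1H$, and we argue by induction on $n$. If $n=1$, then $x_1=y_1$. If $n \ge 2$, write $x_1=ta$ and $y_1=tb$ by Lemma 3.3, applied with $Y=X$. The reduced products $(ax_2)x_3 \cdots x_n$ and $(by_2)y_3 \cdots y_n$ are equal in $G$, hence in $\hat X$ by induction. It remains to multiply them on the left by $t$.
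\qed

\bigskip\noindent
{\bf Proposition 3.5.}
{\it \begin{itemize}
\item[(1)]
The family of glued submonoids has the tripod property.
\item[(2)]
If $X$ and $Y$ are glued, then the monoid $X \cap Y$ is generated by $X_1 \cap Y_1$ and $X_2 \cap Y_2$.
\end{itemize}}

\bigskip\noindent
{\bf Proof.}
Denote by $X \sqcap Y$ the submonoid of $X \cap Y$ generated by $X_1 \cap Y_1$ and $X_2 \cap Y_2$. We claim that, if $X,Y,Z$ are glued, then every triangle $(x,y,z)$ of type $(X,Y,Z)$ has a tripod $(u,v,w)$ such that
\[
u \in Z \sqcap X^{-1}\,, \quad v \in X \sqcap Y^{-1}\,, \quad w \in Y \sqcap Z^{-1}\,. \tag{$**$}
\]
The claim contains (1). For $g \in X \cap Y$, applying it to the triangle $(g,g^{-1},1)$ of type $(X,Y^{-1},Y^{-1})$ gives $g=u^{-1}v \in X \sqcap Y$, which is (2).

\bigskip\noindent
We prove the claim by induction on $|x|+|y|+|z|$. After a cyclic permutation we can assume that $|z| \le \min(|x|,|y|)$. If $x$ and $y$ lie in the same $G_i$, then so does $z$, the triangle is of type $(X_i,Y_i,Z_i)$ by Lemma 3.2, and the tripod property of $\FF_i$ applies. Suppose that they do not. Then neither $x$ nor $y$ lies in $H$, for otherwise $z$ would, and so would all three. By Lemma 3.2 we have reduced products $x=x_1 \cdots x_n$ and $y=y_1 \cdots y_m$ with factors in $X_1 \cup X_2$ and in $Y_1 \cup Y_2$, respectively.

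\bigskip\noindent
We must have $x_ny_1 \in H$. Otherwise $x_1 \cdots x_n y_1 \cdots y_m$ is reduced, possibly after merging $x_n$ with $y_1$, so that
\[
n+m-1 \le |xy| = |z| \le \min(n,m)\,.
\]
This forces $n=m=|xy|=1$, so $x$ and $y$ lie in the same $G_i$, which was excluded.

\bigskip\noindent
Thus $x_n^{-1}H=y_1H$, and $x_n,y_1$ lie in the same $G_i$. Lemma 3.3, applied to $X^{-1}$ and $Y$, provides $t \in X_i^{-1} \cap Y_i$ such that $x_nt \in X_0$ and $t^{-1}y_1 \in Y_0$. Then $(xt,\,t^{-1}y,\,z)$ is a triangle of type $(X,Y,Z)$ with $|xt|=n-1$ and $|t^{-1}y|=m-1$. By induction it has a tripod $(u,v,w)$ satisfying $(**)$. Since $t^{-1} \in X_i \cap Y_i^{-1}$, the triple $(u,\,vt^{-1},\,w)$ is a tripod for $(x,y,z)$ satisfying $(**)$.
\qed


\section{PreGarside groups of FC type}

{\bf Definition.}
A monoid is of \emph{FC type} if it is obtained from Garside monoids by finitely many operations $(M_1,M_2) \mapsto M_1 *_N M_2$, where $N$ is a parabolic submonoid of both $M_1$ and $M_2$.

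\bigskip\noindent
{\bf Remark.}
The preGarside monoids of FC type of \cite{GoPa} are of FC type in this sense by definition. Conversely, every monoid of FC type is preGarside by \cite[Proposition 3.11]{GoPa}, but we make no use of that fact.

\subsection{Algebraic properties}

{\bf Theorem 4.1.}
{\it Every monoid $M$ of FC type, and in particular every preGarside monoid of FC type, satisfies (P1)--(P4) and (T).}

\bigskip\noindent
{\bf Proof.}
By Proposition 2.2 and induction, we can assume that $M=M_1 *_N M_2$, where $M_1$ and $M_2$ have the five properties. Set $G_i=G(M_i)$ and $H=G(N)$. By (P1) and (P2) for $M_i$, both $M_i$ and $H$ embed in $G_i$, and $M_i \cap H=N$. The groups $G(M)$ and $G_1 *_H G_2$ have the same universal property, so we identify them, and we apply Section 3 with $\FF_i=\FF(M_i)$.

\bigskip\noindent
{\it Proof of (P1) and (P4).}
The monoid $\iota(M)$ is glued from $M_1$ and $M_2$, so (P1) is Proposition 3.4. From now on we view $M_1$, $M_2$ and $M$ as submonoids of $G(M)$. Property (P4) follows from Proposition 3.1\,(3).

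\bigskip\noindent
{\it Proof of (T).}
Since $N$ is special in $M_2$, its characteristic function is a morphism from $M_2$ to the multiplicative monoid $\{0,1\}$. Together with the constant function $1$ on $M_1$, it defines a morphism $\chi: M \to \{0,1\}$, and $\chi^{-1}(1)=M_1$. Hence $M_1$ is special in $M$, and similarly so is $M_2$.

\bigskip\noindent
Let $K$ be a parabolic submonoid of $M$, and set $K_i=K \cap M_i$. By Lemma 2.1, $K_i$ is parabolic in $M_i$. Being special, $K$ is generated by $K_1 \cup K_2$. By (P3) for $M_i$, the group $G_{K_i} \cap H$ is generated by $K \cap N$, so it does not depend on $i$. Therefore $G_K$ is glued from $G_{K_1}$ and $G_{K_2}$. So all the members of $\FF(M)$ are glued, and (T) follows from Proposition 3.5\,(1).

\bigskip\noindent
{\it Proof of (P2).}
By (P2) for $M_i$ we have $G_{K_i}=G(K_i)$. The two canonical morphisms $G(K_i) \to G(K)$ agree on $K \cap N$, hence on $G_{K_1} \cap H = G_{K_2} \cap H$. By Proposition 3.4 they extend to a morphism $G_K \to G(K)$. This is a left inverse of the surjection $G(K) \to G_K$, as one sees on the generating set $K_1 \cup K_2$. So this surjection is an isomorphism. By Proposition 3.5\,(2), the monoid $G_K \cap M$ is generated by the two monoids $G_{K_i} \cap M_i=K_i$, so it equals $K$.

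\bigskip\noindent
{\it Proof of (P3).}
Let $L$ be another parabolic submonoid, and set $L_i=L \cap M_i$. By Lemma 2.1, $K \cap L$ is parabolic. By Proposition 3.5\,(2), $G_K \cap G_L$ is generated by the two groups $G_{K_i} \cap G_{L_i}=G_{K_i \cap L_i}$, so it is contained in $G_{K \cap L}$. The reverse inclusion is obvious.
\qed

\bigskip\noindent
{\bf Remark.}
Atomicity served only to exclude invertible elements other than $1$, and $\Delta$ served only to produce common multiples. So the theorem still holds if the building blocks are arbitrary cancellative monoids without nontrivial invertible elements, in which any two elements have a least common right multiple and a common left multiple. These need not be Noetherian, as the additive monoid of non-negative real numbers shows.

\subsection{Algorithmic properties}

In this subsection $M$ is finitely generated and atomic, and group elements are given by words. A special submonoid of $M$ is generated by the generators that it contains, so it is again finitely generated and atomic. Note also that $\{1\}$ and $M$ are parabolic. We will use without mention that, in a group with solvable word problem, an element known to lie in a product of finitely generated submonoids can be written as such a product by exhaustive search. We quote one more result: if $M$ is a finitely generated Garside monoid, then $G(M)$ has solvable word problem and least common multiples in $M$ are computable \cite{DePa, Deh2}. Other results on membership in submonoids of amalgamated products can be found in \cite{DoGr}.

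\bigskip\noindent
{\bf Proposition 4.2.}
{\it Let $M$ be a finitely generated atomic monoid of FC type. Let $X$ be either $M$ or a parabolic subgroup, and let $Y$ be a parabolic subgroup. Then one can decide whether a given $g \in G(M)$ lies in $XY$.}

\bigskip\noindent
{\bf Proof.}
Suppose first that $M$ is a Garside monoid, and return to the proof of Proposition 2.2. We can compute $1 \vee g$ and $1 \vee g^{-1}$ as positive words. We have $g \in M$ if and only if $g=1 \vee g$, and $g \in G_K$ if and only if all the letters of these two words lie in $K$. So membership in $M$, $X$ and $Y$ is decidable. Write $g=ab^{-1}=c^{-1}d$ with $a,b,c,d \in M$. The interval $I=[c^{-1},a]$ contains $1$ and $g$. It is finite by atomicity, and we can list it by starting from $c^{-1}$ and multiplying by generators as long as we stay below $a$. If $g=xy$ with $x \in X$ and $y \in Y$, then the proof of (T), with $I$ as third interval, gives $m \in I$ such that $m \in X$ and $m^{-1}g \in Y$. So it suffices to test the elements of $I$.

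\bigskip\noindent
Now let $M=M_1 *_N M_2$, with the notation of the proof of Theorem 4.1, and assume the result for $M_1$ and $M_2$. Membership in $H$ is decidable in $G_1$ and $G_2$, so we can write $g$ either as an element of some $G_i$, or as a reduced product $g_1 \cdots g_n$ with $n \ge 2$. In the first case $g \in XY$ is equivalent to the decidable condition $g \in X_iY_i$. Indeed, $G_i$ is glued from $G_i$ and $H$, and a tripod for a triangle $(x,y,g^{-1})$ of type $(X,Y,G_i)$ gives $g=u^{-1}w \in X_iY_i$.

\bigskip\noindent
In the second case we either answer or reduce to a shorter element. Say $g_1 \in G_i$ and $g_n \in G_j$. If $g_n \in Hy$ for some $y \in Y_j$, we replace $g$ by $gy^{-1}$. Suppose that $g_n \notin HY_j$. If $g=xy$ with $x \in X$ and $y \in Y$, then, writing $y^{-1}$ as in Lemma 3.2, we see that $x=gy^{-1}$ is a reduced product beginning with $g_1$. Hence $x \in x_1X$ for some $x_1 \in X_i \cap g_1H$. So the answer is negative if $g_1 \notin X_iH$. Otherwise we find $t \in X_i \cap g_1H$. If $X=M$, we moreover remove nontrivial generators of $N$ from the right of $t$ as long as the result stays in $M_i$. This stops by atomicity, $t$ then has no nontrivial right divisor in $N$, and Lemma 3.3 shows that $t$ is a left divisor of every element of $M_i \cap g_1H$. Thus, whether $X$ is $M$ or a group, every $x_1$ as above lies in $tX$. Therefore $g \in XY$ if and only if $t^{-1}g \in XY$, and $|t^{-1}g|=n-1$.
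\qed

\bigskip\noindent
Taking $Y=\{1\}$ we get the following.

\bigskip\noindent
{\bf Corollary 4.3.}
{\it Let $M$ be a finitely generated preGarside monoid of FC type. Then the word problem, membership in $M$, and membership in any parabolic subgroup are decidable in $G(M)$.}
\qed


\begin{thebibliography}{99}

\small

\bibitem{Alt}
{\bf J.\,A. Altobelli.}
{\it The word problem for Artin groups of FC type.}
J. Pure Appl. Algebra {\bf 129} (1998), no. 1, 1--22.

\bibitem{ChaDav}
{\bf R. Charney, M.\,W. Davis.}
{\it The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups.}
J. Amer. Math. Soc. {\bf 8} (1995), no. 3, 597--627.

\bibitem{ClPr}
{\bf A.\,H. Clifford, G.\,B. Preston.}
{\it The algebraic theory of semigroups. Vol. I.}
Mathematical Surveys, No. 7, American Mathematical Society, Providence, RI, 1961.

\bibitem{Deh1}
{\bf P. Dehornoy.}
{\it Gaussian groups are torsion free.}
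J. Algebra {\bf 210} (1998), 291--297.

\bibitem{Deh2}
{\bf P. Dehornoy.}
{\it Groupes de Garside.}
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 35} (2002), no. 2, 267--306.

\bibitem{Deh3}
{\bf P. Dehornoy.}
{\it The group of fractions of a torsion free lcm monoid is torsion free.}
J. Algebra {\bf 281} (2004), 303--305.

\bibitem{Deh4}
{\bf P. Dehornoy.}
{\it Multifraction reduction I: the 3-Ore case and Artin-Tits groups of type FC.}
J. Comb. Algebra {\bf 1} (2017), 185--228. arXiv: 1606.08991.

\bibitem{DePa}
{\bf P. Dehornoy, L. Paris.}
{\it Gaussian groups and Garside groups, two generalisations of Artin groups.}
Proc. London Math. Soc. (3) {\bf 79} (1999), 569--604.

\bibitem{DoGr}
{\bf I. Dolinka, R.\,D. Gray.}
{\it New results on the prefix membership problem for one-relator groups.}
arXiv: 1911.06571.

\bibitem{God}
{\bf E. Godelle.}
{\it Parabolic subgroups of Garside groups.}
J. Algebra {\bf 317} (2007), 1--16.

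\bibitem{GoPa2}
{\bf E. Godelle, L. Paris.}
{\it $K(\pi,1)$ and word problems for infinite type Artin-Tits groups, and applications to virtual braid groups.}
Math. Z. {\bf 272} (2012), 1339--1364. arXiv: 1007.1365.

\bibitem{GoPa}
{\bf E. Godelle, L. Paris.}
{\it PreGarside monoids and groups, parabolicity, amalgamation, and FC property.}
arXiv: 1204.5672.

\bibitem{HuOs}
{\bf J. Huang, D. Osajda.}
{\it Helly meets Garside and Artin.}
Invent. Math. {\bf 225} (2021), 395--426. arXiv: 1904.09060.

\bibitem{LySc}
{\bf R.\,C. Lyndon, P.\,E. Schupp.}
{\it Combinatorial group theory.}
Springer-Verlag, Berlin, 1977.

\bibitem{PiTr}
{\bf C.\,A. Piedade, P. Tranchida.}
{\it From group operations to geometric structures: amalgamations, HNN-extensions, and twisting in coset geometries.}
arXiv: 2505.24662.

\bibitem{Ser}
{\bf J.-P. Serre.}
{\it Arbres, amalgames, $SL_2$.}
Ast\'erisque {\bf 46}, SMF, Paris, 1977.

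\end{thebibliography}
\end{document}
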